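\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\newcommand{\RR}{\mathbb R}
\newcommand{\di}{\mathrm d}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathrm{I\hspace{-1pt}I}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{crl}{Corollary}
\newtheorem{prp}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\title[Gradient bounds without height bounds]{Gradient bounds without height bounds for graphs of prescribed mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider graphs over a ball of $\RR^m$ whose mean curvature is a nondecreasing function $H$ of the height. When $H$ is not constant, we bound the gradient at the centre explicitly in terms of the radius and of the height at the centre alone. This extends to every dimension a theorem of Finn and Lu for surfaces, together with their Harnack inequality without sign assumptions. When $H\equiv1$, such a bound holds only beyond a critical radius $R_m$, which Finn and Giusti computed for $m=2$. We prove that $1-R_m$ has the exact order $m^{-1/2}(\sqrt3/2)^m$, and we determine it asymptotically up to a factor $2$.
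\end{abstract}

\maketitle

\section{Introduction and main results}

Interior gradient estimates for the mean curvature operator usually require some control of the solution on a whole ball. This is the case for the estimate of Bombieri, De Giorgi and Miranda \cite{BDM} and for its extensions to prescribed mean curvature (see \cite{Ko} and Chapter 16 of \cite{GT}), which involve a one-sided bound on the height. For minimal graphs, steep hyperplanes show that this cannot be avoided. For other prescribed curvatures, however, the mere existence of the graph over a given ball can limit its slope at the centre.

To be precise, let $B_R\subseteq\RR^m$, $m\geq2$, be the open ball of radius $R$ centred at the origin. Given a nondecreasing function $H:\RR\to\RR$, we consider solutions $u\in C^2(B_R)$ of
\begin{equation}\label{eq}
\diver\left(\frac{Du}{W}\right)=mH(u),\qquad W=\sqrt{1+|Du|^2},
\end{equation}
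and we ask when $|Du(0)|$ is bounded in terms of $m$, $H$, $R$ and $u(0)$ only.

For $m=2$ the answer is known. Finn and Giusti \cite{FG} proved that, when $H\equiv1$, a bound exists if $R>0.5654\dots$ and that this number cannot be lowered; see also \cite{Li1}, \cite{Ch}. Finn and Lu \cite{FL} then proved that a bound exists for every $R>0$ as soon as $H$ is not constant. Both theorems come from a comparison with special solutions, the moon surfaces, through an argument tied to the topology of the plane. Moon hypersurfaces in higher dimension were studied by Liang \cite{Li2}. To our knowledge, for $m\geq3$ both the validity of the Finn--Lu theorem and the size of the Finn--Giusti radius have remained open.

We collect the identities that we need in Section 2. In Section 3 we settle the first of the two questions, with an explicit estimate.

\begin{thm}\label{thm:FL}
Let $m\geq2$, let $H:\RR\to\RR$ be nondecreasing and let $u\in C^2(B_R)$ solve \eqref{eq}. Set $u_0=u(0)$ and, for $d>0$,
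\[
\Lambda=m\sup_{|t-u_0|\leq d}|H(t)|,\qquad \gamma=\frac m2\int_0^d\big[H(u_0+s)-H(u_0-s)\big]\,\di s .
\]
If $\gamma>0$, then
\begin{equation}\label{est}
W(0)\leq6\max\left\{2,\frac{16d}{R},\frac1\gamma\right\}\exp\left(\frac{16md^2}{R^2}+\frac{16\Lambda d^2}{R}+5\Lambda d\right).
\end{equation}
In particular, if $H$ is not constant then $|Du(0)|\leq C(m,H,R,u(0))$.
\end{thm}

\noindent This yields a Harnack inequality in which no sign is imposed on the solution.

\begin{crl}\label{crl:harnack}
Let $H$ be nondecreasing and not constant. For each $R>0$ and $u_0\in\RR$ there exist $\delta,C>0$, depending only on $m,H,R,u_0$, such that every solution of \eqref{eq} on $B_R$ with $u(0)=u_0$ satisfies
\[
|Du(x)|\leq C,\qquad|u(x)-u_0|\leq C|x|\qquad\text{for }|x|<\delta.
\]
\end{crl}

Sections 4 and 5 deal with constant $H\neq0$. By scaling and reflection we may take $H\equiv1$, and then the value $u(0)$ plays no role. The divergence theorem shows that solutions exist only for $R\leq1$, see \cite{He}. We define the critical radius
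\[
R_m=\sup\Big\{R>0:\ |Du(0)|\text{ is unbounded among solutions of \eqref{eq} on $B_R$ with }H\equiv1\Big\}.
\]
There is a natural candidate for $R_m$. Throughout the paper $\omega_k$ is the volume of the unit ball of $\RR^k$, $P$ is the perimeter, and
\[
n=m-1,\qquad\rho=\frac nm,\qquad\FF(F)=P(F)-m|F|.
\]
Fix a unit vector $e$ and let $K$ be the ball of radius $\rho$ centred at $\rho e$. The cylinder $\partial K\times\RR$ passes through the origin and has mean curvature $1$. It cuts $B_r$ into the lens $L_r=K\cap B_r$ and the moon $B_r\setminus\overline K$. We set
\[
f(r)=\FF(L_r),\qquad g(r)=\FF(B_r)=m\omega_mr^n(1-r).
\]
By Lemma \ref{lem:moon} below, the equation $f(r)=g(r)$ has exactly one solution $R_m^\ast$ in $(\rho,\sqrt2\rho)$, which we call the moon radius. For instance, $R_2^\ast=0.5654\dots$ is the number of Finn and Giusti, and $R_3^\ast=(2\sqrt{19}-2)/9$.

\begin{thm}\label{thm:all}
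For every $m\geq2$,
\[
R_m^\ast\leq R_m\leq1-\frac{\omega_{m-1}}{4m\omega_m}\left(\frac2{\mathrm e}\right)^{\frac{m-1}2}.
\]
\end{thm}

\noindent In high dimension, it is the lower bound that has the correct order.

\begin{thm}\label{thm:FG}
There is an absolute constant $C$ such that, for every $m\geq2$,
\begin{equation}\label{twosided}
\left(\frac12-\frac C{\sqrt m}\right)(1-R_m^\ast)\leq1-R_m\leq1-R_m^\ast .
\end{equation}
Moreover,
\begin{equation}\label{asym}
1-R_m^\ast\sim\frac{\mathrm e^{-1/3}}{\sqrt{2\pi m}}\left(\frac{\sqrt3}2\right)^{m-1}\qquad\text{as }m\to+\infty .
\end{equation}
\end{thm}

\noindent Theorems \ref{thm:all} and \ref{thm:FG} together give

\begin{crl}
The quantity $\sqrt m\,(2/\sqrt3)^m(1-R_m)$, $m\geq2$, lies between two positive absolute constants.
\end{crl}

\begin{rmk}
We do not prove that $R_m=R_m^\ast$ for $m\geq3$, and the exact value of $R_m$ remains open. The factor $1/2$ in \eqref{twosided} comes from a single boundary term in Proposition \ref{prp:mon}.
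\end{rmk}

Theorem \ref{thm:FL} is proved by a maximum principle on the graph. The barrier is Korevaar's exponential cutoff \cite{Ko}, in the form used in \cite{RSS} and \cite{CPR}. We compare it with a modification of the $P$-function of Payne and Philippin \cite{PP}, and this allows us to truncate it at a fixed height. For Theorem \ref{thm:FG} we pass to a vertical limit of steep graphs and estimate its area from below. The usual monotonicity argument (see \cite{Si}) gives only the base $\sqrt{2/\mathrm e}$ of Theorem \ref{thm:all}. The sharp base $\sqrt3/2$ appears when that argument is coupled with the isoperimetric inequality on the spheres $\partial B_r$.

\section{The geometric setting}

Let $M$ be the graph of $u\in C^2(B_R)$, with upward unit normal $N=(-Du,1)/W$ and second fundamental form $\II$. We write $\nabla$, $\diver_M$, $\Delta$ for the operators of the induced metric, and we set
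\[
\Theta=\frac1W,\qquad h=\diver\left(\frac{Du}W\right).
\]
The Laplacian of the position vector is $hN$, and the horizontal part of $N$ has length $|\nabla u|$. Therefore
\begin{equation}\label{basic}
\begin{aligned}
&|\nabla u|^2=1-\Theta^2,&&\Delta u=h\Theta,\\
&\big|\langle\nabla|x|^2,\nabla u\rangle\big|\leq2|x|\,\Theta\,|\nabla u|,\qquad&&\Delta|x|^2\leq2m+2|h||x|.
\end{aligned}
\end{equation}
Our first lemma does not involve any derivative of $H$.

\begin{lemma}\label{lem:P}
Let $H$ be nondecreasing, let $u\in C^2(B_R)$ solve \eqref{eq}, and set $u_0=u(0)$, $h_0=mH(u_0)$,
\[
G(t)=\int_{u_0}^t\big(mH(s)-h_0\big)\,\di s,\qquad\Psi=\Theta+G(u).
\]
Then $\Psi\in C^1(M)$, $\Psi\geq\Theta$, and
\begin{equation}\label{LapP}
\Delta\Psi=\big(h^2-h_0h-|\II|^2\big)\Theta\qquad\text{weakly on }M.
\end{equation}
\end{lemma}

\begin{proof}
Since $H$ is nondecreasing, $G\geq0$. The function $H\circ u=h/m$ is continuous, so the monotone function $H$ maps the interval $u(B_R)$ onto an interval, and its restriction to $u(B_R)$ is continuous. Hence $G(u)$ is of class $C^1$, with gradient $(h-h_0)\nabla u$.

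On a smooth graph the Jacobi identity $\Delta\Theta=-|\II|^2\Theta-\langle\nabla h,\nabla u\rangle$ can be written as
\[
\diver_M(\nabla\Theta+h\nabla u)=(h^2-|\II|^2)\Theta,
\]
cf.\ \cite{Re}. The weak form of this identity contains only derivatives of $u$ of order at most two, so by approximation it holds on every $C^2$ graph. Subtracting $h_0\Delta u=h_0h\Theta$ gives \eqref{LapP}.
\end{proof}

We now turn to sets of finite perimeter, for which our reference is \cite{Ma}. A set $E$ is a \emph{minimizer} in an open set if it minimizes perimeter minus $m$ times volume under compactly supported modifications. We write $\partial E$ for the support of $D\chi_E$. We shall use the following standard facts (Chapters 17 and 21 of \cite{Ma}).
\begin{itemize}
\item[(M1)] The reduced boundary $\Sigma$ of a minimizer, with outer normal $\nu$, satisfies $\int_\Sigma\diver_\Sigma X=m\int_\Sigma\langle X,\nu\rangle$ for every $X\in C^1_c$. Its density is at least $1$ at each point of $\partial E$.
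\item[(M2)] Every sequence of minimizers $E_j$ has a subsequence converging in $L^1_{\mathrm{loc}}$ to a minimizer $E$, and interior limits of points of $\partial E_j$ belong to $\partial E$.
\end{itemize}

Let $E\subseteq B_R$ have locally finite perimeter. For $0<r<R$, let $w(r)$ be the area of the inner trace of $E$ on $\partial B_r$, and set
\[
v(r)=|E\cap B_r|,\qquad\Phi(r)=\FF(E\cap B_r),\qquad Y(r)=\int_{\Sigma\cap B_r}\left(1-\frac{\langle x,\nu\rangle}\rho\right).
\]
On $\Sigma$ we put $c=\langle x,\nu\rangle/|x|$. Given a bounded Borel function $\xi$ on $\Sigma$, we denote by $[\xi]$ the measure on $(0,R)$ obtained by pushing forward $\xi\,\HH^n\llcorner\Sigma$ under $x\mapsto|x|$.

\begin{lemma}\label{lem:radial}
The functions $w,\Phi,Y$ are left continuous and of locally bounded variation, and
\begin{gather}
\Phi=Y+\frac mn\,v+\left(1-\frac r\rho\right)w=\int_{\Sigma\cap B_r}\big(1-\langle x,\nu\rangle\big)+(1-r)w,\label{PhiY}\\
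[c]=-r^n\,\di(r^{-n}w),\qquad\di\Phi=[1-c]+\left(\frac nr-m\right)w\,\di r.\label{dPhi}
\end{gather}
If $E$ is a minimizer in $B_R$ and $0\in\partial E$, then also
\begin{equation}\label{min}
[1-c^2]=\frac nr\,Y\di r,\qquad Y\geq0,\qquad\Phi\leq g,\qquad\liminf_{r\to0}\frac{Y(r)}{\omega_nr^n}\geq1 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\Phi=\HH^n(\Sigma\cap B_r)+w-mv$ and $\di v=w\,\di r$. The divergence theorem gives $mv=\int_{\Sigma\cap B_r}\langle x,\nu\rangle+rw$. The first assertion, \eqref{PhiY} and \eqref{dPhi} follow from these three relations.

Now apply (M1) to $X=\phi(|x|)x$, where $\phi$ is constant near $0$ and vanishes near $R$. We obtain
\[
\int r\phi'\,[1-c^2]=-n\int\phi\,\di Y=n\int\phi'\,Y\di r .
\]
Since $\phi'\in C_c(0,R)$ is arbitrary, this proves the first relation in \eqref{min}, and hence the second. Comparing $E$ with $E\cup B_r$ gives $\Phi(r)\leq g(r)$ for a.e.\ $r$, and then for every $r$ by left continuity. The last relation follows from the density bound in (M1).
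\end{proof}

We use the subscript $0$ for the quantities attached to $E=K$, with $0<r\leq\sqrt2\rho$. On $\partial K\cap\partial B_r$ the function $c$ equals $c_0(r)$, where
\[
c_0(r)=\frac r{2\rho},\qquad s_0(r)=\sqrt{1-c_0(r)^2}.
\]
The rim $\partial K\cap\partial B_r$ of the lens has radius $rs_0$, and $1-\langle x,\nu\rangle/\rho=-\langle e,\nu\rangle$ on $\partial K$. Hence $\Phi_0=f$ and
\begin{equation}\label{model}
Y_0=\omega_n(rs_0)^n,\qquad\frac{w_0}{Y_0}=\int_0^1\frac{nt^{n-1}}{\sqrt{1-s_0^2t^2}}\,\di t\leq\min\left\{\frac1{c_0},\frac{m\omega_m}{2\omega_n}\right\}.
\end{equation}
We recall that $m\omega_m/\omega_n\sim\sqrt{2\pi m}$ as $m\to+\infty$.

\section{Gradient estimates for nonconstant mean curvature}

\begin{proof}[Proof of Theorem \ref{thm:FL}]
By working on smaller balls and passing to the limit, we may assume that $u\in C^2(\overline{B_R})$. Let $G$ and $\Psi$ be as in Lemma \ref{lem:P}. We have $G(u_0+d)+G(u_0-d)=2\gamma$. Replacing $u$ by $-u$ and $H(t)$ by $-H(-t)$ if necessary, we may therefore assume that $G(u_0+d)\geq\gamma$. Define
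\[
\varphi=1-\frac{|x|^2}{R^2}+\frac{u-u_0-d}{2d},\qquad\Omega=\{x\in B_R:\varphi>0,\ u<u_0+d\}.
\]
Then $0\in\Omega$ and $\varphi(0)=1/2$. On $\Omega$ we have $\varphi<1$ and $|u-u_0|<d$, so $|h|\leq\Lambda$. By Lemma \ref{lem:P},
\begin{equation}\label{super}
\Delta\Psi\leq2\Lambda^2\Psi\qquad\text{weakly on }\Omega.
\end{equation}
We set
\[
\theta=\min\left\{\frac12,\frac R{16d},\gamma\right\},\qquad k=2+\frac{32md^2}{R^2}+\frac{32\Lambda d^2}R+10\Lambda d,\qquad\eta=\theta\,\mathrm e^{-k}\big(\mathrm e^{k\varphi}-1\big),
\]
so that $0\leq\eta<\theta$ on $\overline\Omega$. We claim that $\eta\leq\Psi$ on $\Omega$.

At a point of $\partial\Omega$, either $\varphi=0$ and $\eta=0<\Psi$, or $u=u_0+d$ and $\eta<\gamma<\Psi$. Thus the open set $\Omega'=\{\eta>\Psi\}\cap\Omega$ is relatively compact in $\Omega$. On $\Omega'$ we have $\Theta\leq\Psi<\theta$, and \eqref{basic} gives
\[
|\nabla\varphi|\geq\frac{\langle\nabla\varphi,\nabla u\rangle}{|\nabla u|}\geq\frac{|\nabla u|}{2d}-\frac{2\Theta}R\geq\frac1{4d},\qquad\Delta\varphi\geq-\frac{2m}{R^2}-\frac{2\Lambda}R-\frac\Lambda{4d}.
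\]
By the choice of $k$ we get $k|\nabla\varphi|^2+\Delta\varphi\geq6\Lambda/(16d)$. Since $k\geq6\Lambda d$, it follows that
\[
\Delta\eta=\theta\,\mathrm e^{-k}\,k\,\mathrm e^{k\varphi}\big(k|\nabla\varphi|^2+\Delta\varphi\big)\geq2\Lambda^2\eta\qquad\text{on }\Omega'.
\]
Together with \eqref{super}, this shows that $\eta-\Psi$ is weakly subharmonic on $\Omega'$. It is positive there and vanishes on $\partial\Omega'$, so $\Omega'$ is empty by the weak maximum principle. This proves the claim.

Finally, $G(u_0)=0$ and $k\geq2$, so
\[
\frac1{W(0)}=\Psi(0)\geq\theta\,\mathrm e^{-k}\big(\mathrm e^{k/2}-1\big)\geq\frac\theta2\,\mathrm e^{-k/2},
\]
which implies \eqref{est}. If $H$ is not constant, then $\gamma>0$ for $d$ large in terms of $H$ and $u_0$.
\end{proof}

\begin{rmk}\label{rmk:classical}
If $u<u_0+d$ on $B_R$, the second kind of boundary point does not occur, and \eqref{est} holds without the term $1/\gamma$ even when $H$ is constant. This is the classical one-sided estimate, which we use in Section 5.
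\end{rmk}

\begin{proof}[Proof of Corollary \ref{crl:harnack}]
Choose $a<b$ with $H(a)<H(b)$ and let $d=2+|a-u_0|+|b-u_0|$. For $|t-u_0|\leq1$ we have
\[
\int_0^d\big[H(t+s)-H(t-s)\big]\,\di s\geq H(b)-H(a).
\]
Applying Theorem \ref{thm:FL} on balls of radius $R/2$, we find $C=C(m,H,R,u_0)$ such that $|Du(x)|\leq C$ whenever $|x|<R/2$ and $|u(x)-u_0|\leq1$. Integration along rays gives the conclusion with $\delta=\min\{R/2,1/C\}$.
\end{proof}

\section{Lenses and the moon radius}

In this section we prove a minimizing property of the lens. It gives the inequality $R_m\geq R_m^\ast$, and it also enters the opposite estimate.

Write $z=\langle x,e\rangle$. For a bounded set $F$ of finite perimeter, let $\sigma(z)=\omega_np(z)^n$ be the area of its slice at level $z$. Let $F^\ast$ be the Schwarz symmetral of $F$, whose slices are discs of radius $p(z)$ centred on the axis. We recall (see \cite{BCF} and Section 19.2 of \cite{Ma}) that $\sigma\in BV(\RR)$, that $P(F^\ast)\leq P(F)$, and that for each Borel set $I\subseteq\RR$
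\[
P(F^\ast;\{z\in I\})=\int_{I\cap\{p>0\}}\sqrt{(n\omega_np^{n-1})^2+(\sigma')^2}\,\di z+|D^s\sigma|(I).
\]
If $p\leq a$, the Cauchy--Schwarz inequality bounds the integrand from below by $\frac na\sigma+|\sigma'|\sqrt{1-p^2/a^2}$. The chain rule in $BV$ then gives an inequality in the style of Bonnesen \cite{Bo}:
\begin{equation}\label{bonn}
P(F^\ast;\{z\in I\})-\frac na\int_I\sigma\,\di z\geq|D(Q_a\circ p)|(I),\qquad Q_a(s)=n\omega_n\int_0^st^{n-1}\sqrt{1-\frac{t^2}{a^2}}\,\di t .
\end{equation}
Equality holds on portions of a ball of radius $a$. In particular, $2Q_a(a)=\omega_ma^n$. Taking $I=\RR$ we obtain
\begin{equation}\label{bonn2}
P(F)-\frac na|F|\geq\omega_ma^n\qquad\text{for }a=\esssup p>0.
\end{equation}
We also note that, by the isoperimetric inequality,
\begin{equation}\label{small}
m|F|\leq9\,\FF(F)\qquad\text{whenever }|F|\leq\omega_m(9/10)^m .
\end{equation}

\begin{lemma}\label{lem:moon}
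The function $f-g$ is strictly increasing on $[\rho,\sqrt2\rho]$ and has a zero $R_m^\ast$ in the interior of this interval. Moreover $R_m^\ast<1$,
\begin{equation}\label{gY}
g(R_m^\ast)=\big(1+O(1/m)\big)\,Y_0(R_m^\ast),
\end{equation}
and \eqref{asym} holds.
\end{lemma}

\begin{proof}
The function $g$ is strictly decreasing for $r\geq\rho$. By the coarea formula, $\HH^n(\partial K\cap B_r)$ has derivative $nY_0/(rs_0^2)$. Hence \eqref{dPhi} and \eqref{model} give, for $\rho<r<\sqrt2\rho$,
\[
f'=\frac nr\left(\frac{Y_0}{1+c_0}-(2c_0-1)w_0\right)\geq\frac{nY_0}r\,\frac{1-2c_0^2}{c_0(1+c_0)}>0.
\]
We have $0<f(\rho)=2Q_\rho(\sqrt3\rho/2)<2Q_\rho(\rho)=g(\rho)$. The largest slice of $L_{\sqrt2\rho}$ has radius $\rho$, so \eqref{bonn2} gives $f(\sqrt2\rho)\geq g(\rho)>g(\sqrt2\rho)$. Thus $R_m^\ast$ exists, and $R_m^\ast<1$ because $g(R_m^\ast)=f(R_m^\ast)>0$.

Let $r=R_m^\ast$. The lens $L_r$ lies in a ball of radius $rs_0\leq\sqrt3/2$, so $mv_0\leq9f$ by \eqref{small}. Also $w_0\leq2Y_0$ and $|1-r/\rho|\leq1/n$. Therefore \eqref{PhiY} yields \eqref{gY}, that is,
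\[
1-R_m^\ast=\big(1+O(1/m)\big)\frac{\omega_n}{m\omega_m}\,s_0(R_m^\ast)^n .
\]
Since $s_0(R_m^\ast)\leq\sqrt3/2$, the left-hand side is exponentially small. It follows that $s_0(R_m^\ast)^2=\frac34\big(1-\frac2{3n}+O(n^{-2})\big)$, and this gives \eqref{asym}.
\end{proof}

Fix $0<r<\sqrt2\rho$ and let $T=K\cap\partial B_r$. For $F\subseteq B_r$ of finite perimeter we set
\[
\GG(F)=P(F;B_r)+\int_{\partial B_r}|\chi_F-\chi_T|+\HH^n(T)-m|F| .
\]
Note that $\GG(F)=\FF(F)$ when the trace of $F$ contains $T$. Sets are identified up to null sets.

\begin{lemma}\label{lem:lens}
Let $F\subseteq B_r$ have finite perimeter, with $F\neq B_r$.
\begin{itemize}
\item[(a)] If $\GG(F)\leq g(r)$, then $\GG(F)\geq f(r)$.
\item[(b)] If $f(r)<g(r)$, then $L_r$ is the unique minimum point of $\GG$.
\item[(c)] If $\FF(F)\leq g(r)$ and the trace of $F$ on $\partial B_r$ has area at least $w_0(r)$, then $\FF(F)\geq f(r)$.
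\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $z_r=rc_0$ and $S=B_r\cap\{z>z_r\}$, so that $T=\partial B_r\cap\{z>z_r\}$. In terms of $F'=B_r\setminus F$ we have
\[
\GG(F)=P(F')-2\int_{\partial B_r\setminus T}\chi_{F'}+\HH^n(\partial B_r)-m|F| .
\]
Intersecting $F'$ with the half-space $\{z<z_r\}$ does not increase its perimeter and does not change its trace outside $T$. Hence $\GG(F)\geq\GG(F\cup S)+m|S\setminus F|$. In particular $F\cup S\neq B_r$, since otherwise $\GG(F)>g(r)$. We may thus assume that $S\subseteq F$, and then $\GG(F)=\FF(F)$.

Suppose that $a=\esssup p>\rho$, and write $|F|=\omega_mb^m$, with $b<r$. If $b<a$, then \eqref{bonn2} gives
\[
\FF(F)\geq\omega_ma^n-\left(m-\frac na\right)|F|>g(a)\geq g(r).
\]
If $b\geq a$, the isoperimetric inequality gives $\FF(F)\geq g(b)>g(r)$. Both conclusions contradict the assumption, so $p\leq\rho$.

We now use \eqref{bonn} with $a=\rho$ and $I=(-\infty,z_r]$. Since $p$ vanishes near $-\infty$ and has right limit $rs_0$ at $z_r$, we get
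\begin{equation}\label{chain}
\FF(F)\geq\FF(F^\ast)\geq Q_\rho(rs_0)+\HH^n(T)-m|S|=f(r).
\end{equation}

(b) By (a), the minimum of $\GG$ is $\GG(L_r)=f(r)$. If $F$ attains it, then $S\subseteq F$ and equality holds in \eqref{chain}. So $p$ is nondecreasing on $I$, and $p\leq rs_0<\rho$ there. Since $\sqrt{1-p^2/\rho^2}<1$ for $p>0$, equality in \eqref{bonn} forces $|D^s\sigma|(I)=0$. Equality in the Cauchy--Schwarz inequality forces $pp'=\sqrt{\rho^2-p^2}$ on $I\cap\{p>0\}$. Hence $p$ is the profile of $L_r$, and $|F|=|L_r|$. Since $\GG(F\cup L_r)+\GG(F\cap L_r)\leq\GG(F)+\GG(L_r)$, the set $F\cup L_r$ is also a minimum point. It therefore has volume $|L_r|$, and $F=L_r$.

(c) Replace each spherical slice of $F$ by the cap of the same area centred in the direction $e$. This preserves the volume and does not increase the perimeter in $B_r$, see \cite{CPS}. The trace of the new set $\widetilde F$ is a cap with the same area as the trace of $F$, so it contains $T$. Thus $\GG(\widetilde F)=\FF(\widetilde F)\leq\FF(F)$, and (a) applies to $\widetilde F$.
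\end{proof}

\begin{prp}\label{prp:lower}
For every $m\geq2$ we have $R_m\geq R_m^\ast$.
\end{prp}

\begin{proof}
Let $\rho<R<r<R_m^\ast$. For $j\in\mathbb N$ we minimize
\[
\int_{B_r}\sqrt{1+|Du|^2}+m\int_{B_r}u+\int_{\partial B_r}|u+j\chi_T|
\]
over $BV(B_r)$. We have $m|F|\leq rP(F)$ for all $F\subseteq B_r$, with $r<1$. Under this condition a minimum point $u_j$ exists, is smooth in $B_r$, and solves \eqref{eq} with $H\equiv1$, see \cite{Gi}. Consider
\[
J(\psi)=\int_{B_r}|D\psi|+m\int_{B_r}\psi+\int_{\partial B_r}|\psi+\chi_T| .
\]
Comparison of $u_j$ with $-j\chi_{L_r}$ gives $J(u_j/j)\leq J(-\chi_{L_r})+|B_r|/j$. Since $r<1$, the functional $J$ is coercive on $BV(B_r)$. By lower semicontinuity, a subsequence of $u_j/j$ converges in $L^1$ to some $\psi$ with $J(\psi)\leq J(-\chi_{L_r})$. The coarea formula reads
\[
J(\psi)=\int_{-\infty}^{-1}\FF(\{\psi<t\})\,\di t+\int_{-1}^0\GG(\{\psi<t\})\,\di t-\HH^n(T)+\int_0^{+\infty}\big(P(\{\psi>t\})+m|\{\psi>t\}|\big)\di t .
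\]
The first and last integrands are positive unless the corresponding set is empty. By Lemma \ref{lem:lens}(b), we conclude that $\psi=-\chi_{L_r}$.

If the gradient at the centre were bounded among solutions on balls of radius $R$, then $Du_j$ would be uniformly bounded on $B_{r-R}$, and $\psi$ would be constant there. This is impossible because $0\in\partial L_r$. Hence $R\leq R_m$.
\end{proof}

\section{Upper bounds for the critical radius}

We first show that a sequence of graphs which become steep at the centre produces a minimizer in the base.

\begin{lemma}\label{lem:limit}
If $R<R_m$, there is a minimizer $E$ in $B_R$ with $0\in\partial E$.
\end{lemma}

\begin{proof}
Let $u_j$ be solutions on $B_R$ with $H\equiv1$, $u_j(0)=0$ and $|Du_j(0)|\to+\infty$. By Remark \ref{rmk:classical}, $\sup_{B_\delta}u_j\to+\infty$ for each $\delta\in(0,R)$. Hence, for every $t\geq0$, there are points $x_j\to0$ with $u_j(x_j)=t$ for large $j$.

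The unit field $(Du_j,-1)/\sqrt{1+|Du_j|^2}$ has divergence $m$ on $B_R\times\RR$ and extends the outer normal of the epigraph of $u_j$. So the epigraphs are minimizers in $B_R\times\RR$. By (M2), a subsequence converges to a minimizer $U$ with $(0,t)\in\partial U$ for all $t\geq0$. The translates $U-(0,t)$ increase with $t$, and they converge as $t\to+\infty$ to a cylinder $E\times\RR$. By (M2) again, $E\times\RR$ is a minimizer and $0\in\partial E$.

Finally, let $F$ be a compactly supported modification of $E$. Replace $E\times(-t,t)$ by $F\times(-t,t)$. The two ends contribute $2|E\triangle F|$ to the perimeter, so dividing by $2t$ and letting $t\to+\infty$ shows that $E$ is a minimizer in $B_R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
The lower bound is Proposition \ref{prp:lower}, and it implies $R_m>\rho$. Let $\rho<t<R<R_m$ and let $E$ be given by Lemma \ref{lem:limit}. For $0\leq s\leq1$ and every $c$ we have
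\[
1-sc\geq\frac{1+\sqrt{1-s^2}}2\,(1-c^2),
\]
because the difference is a perfect square in $c$. Taking $s=r/\rho$ and using \eqref{min}, we obtain
\[
\di Y\geq\frac{1+\sqrt{1-r^2/\rho^2}}2\,\frac nr\,Y\di r\qquad\text{on }(0,\rho).
\]
Since $\int_0^1(1-\sqrt{1-s^2})s^{-1}\di s=1-\log2$, the density bound in \eqref{min} gives $Y(\rho)\geq\omega_n\rho^n(2/\mathrm e)^{n/2}$. As $t<1$, the second expression in \eqref{PhiY} yields
\[
m\omega_m(1-t)\geq g(t)\geq\Phi(t)\geq\int_{\Sigma\cap B_\rho}\big(1-\langle x,\nu\rangle\big)\geq\rho Y(\rho)\geq\omega_n\rho^m\left(\frac2{\mathrm e}\right)^{n/2}.
\]
We conclude by noting that $\rho^m\geq1/4$ and letting $t\to R_m$.
\end{proof}

The pointwise inequality used above is not an equality on $\partial K$, and this causes an exponential loss. The next result removes the loss on every interval where the slices of $E$ are smaller than those of $K$.

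\begin{prp}\label{prp:mon}
Let $E$ be a minimizer in $B_R$, $R\leq\sqrt2\rho$, with $0\in\partial E$. If $0<t'<t<R$ and $w\leq w_0$ on $[t',t]$, then
\[
\frac{Y(t)}{Y_0(t)}\geq\frac{Y(t')}{Y_0(t')}-2c_0(t)^2 .
\]
\end{prp}

\begin{proof}
Set $\alpha=(1-2c_0^2)/s_0^2\geq0$. For every $c\in[-1,1]$ we have
\begin{equation}\label{star}
1-2c_0c\geq\alpha(1-c^2)+2c_0^3\left(\frac{c_0}{s_0}\sqrt{1-c^2}-c\right).
\end{equation}
Indeed, the right-hand side is concave in $c$, and the left-hand side is its tangent line at $c=c_0$.

By the coarea formula, $[\sqrt{1-c^2}]=\ell\,\di r$, where for a.e.\ $r$ the number $\ell(r)$ is the perimeter of $E\cap\partial B_r$ in $\partial B_r$. Put $q=w/w_0\in[0,1]$. Caps are isoperimetric in the sphere, and the ratio of perimeter to area of a cap decreases as the cap grows. Hence $\ell\geq q\ell_0$. Applying \eqref{dPhi} to $K$ gives $(c_0/s_0)\ell_0\,\di r=-r^n\di(r^{-n}w_0)$. Applying it also to $E$, we find
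\[
\frac{c_0}{s_0}\big[\sqrt{1-c^2}\big]-[c]\geq-q\,r^n\di(r^{-n}w_0)+r^n\di(r^{-n}w)=w_0\,\di q .
\]
Since $\di Y=[1-2c_0c]$, inequality \eqref{star} and \eqref{min} give
\[
\di Y\geq\frac{n\alpha}r\,Y\di r+2c_0^3w_0\,\di q .
\]
By \eqref{model} we have $Y_0'/Y_0=n\alpha/r$. Therefore
\[
\di\left(\frac Y{Y_0}\right)\geq\beta\,\di q,\qquad\beta=\frac{2c_0^3w_0}{Y_0}=2c_0^2\int_0^1\frac{n\tau^{n-1}c_0}{\sqrt{1-\tau^2+c_0^2\tau^2}}\,\di\tau .
\]
The function $\beta$ is increasing in $r$, and $\beta\leq2c_0^2$. Integrating by parts on $[t',t)$ and using $0\leq q\leq1$, we conclude that
\[
\frac{Y(t)}{Y_0(t)}-\frac{Y(t')}{Y_0(t')}\geq-\beta(t)\big(1-q(t)\big)+\beta(t')\big(1-q(t')\big)+\int_{t'}^t(1-q)\beta'\,\di r\geq-2c_0(t)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FG}]
In view of Lemma \ref{lem:moon} and Proposition \ref{prp:lower}, only the first inequality in \eqref{twosided} remains to be proved. We may assume that $R_m>R_m^\ast$. By enlarging $C$, we may also assume that $m$ is large, so that in particular $\sqrt2\rho>1$. Fix $R_m^\ast<t<R<R_m$ and let $E$ be given by Lemma \ref{lem:limit}. Below, $C$ denotes absolute constants. We proceed in four steps.

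\textbf{Step 1}. We locate the last radius at which the slice of $E$ is at least as large as that of $K$. Set
\[
r_1=\sup\{r\in(0,R):w(r)\geq w_0(r)\},
\]
with $r_1=0$ if this set is empty. Since $0\in\partial E$, we have $E\cap B_r\neq B_r$ for every $r$. By \eqref{min} and Lemma \ref{lem:lens}(c),
\[
w(r)\geq w_0(r)\quad\Longrightarrow\quad f(r)\leq\Phi(r)\leq g(r).
\]
Hence $r_1\leq R_m^\ast<t$ by Lemma \ref{lem:moon}. If $r_1>0$, then $w(r_1)\geq w_0(r_1)$ by left continuity. By \eqref{dPhi}, the jumps of $\Phi$ are nonnegative. So the right limits at $r_1$ satisfy
\begin{equation}\label{start}
\Phi(r_1+)\geq f(r_1),\qquad w(r_1+)\leq w_0(r_1).
\end{equation}

\textbf{Step 2}. We show that $E$ has small volume. From \eqref{PhiY}, $Y\geq0$ and $t<1$ we get
\[
mv(t)\leq n\Phi(t)+w(t)\leq ng(R_m^\ast)+w_0(t)\leq2nY_0(R_m^\ast)+2Y_0(t)\leq2m\,\omega_n\left(\frac{\sqrt3}2\right)^n,
\]
where we have used \eqref{gY}, \eqref{model} and the bound $rs_0\leq\sqrt3/2$ for $r\leq1$. For large $m$ this gives $v(t)\leq\omega_m(9/10)^m$. By \eqref{small},
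\begin{equation}\label{vPhi}
mv\leq9\Phi\qquad\text{on }(0,t].
\end{equation}

\textbf{Step 3}. We claim that
\begin{equation}\label{claim}
\liminf_{r\to r_1^+}\frac{Y(r)}{Y_0(r)}\geq1-\frac C{\sqrt m}.
\end{equation}
If $r_1=0$, this follows from the density bound in \eqref{min}. Otherwise, set $\lambda=1-r_1/\rho\in[-1/n,1]$. Formula \eqref{PhiY} for $K$ gives $f(r_1)\geq Y_0(r_1)+\lambda w_0(r_1)$. Formula \eqref{PhiY} for $E$, together with \eqref{vPhi} and \eqref{start}, then gives
\begin{align*}
Y(r_1+)&\geq\left(1-\frac9n\right)\Phi(r_1+)-\lambda w(r_1+)\\
&\geq\left(1-\frac9n\right)\big(Y_0(r_1)+\lambda w_0(r_1)\big)-\max\{\lambda,0\}\,w_0(r_1)\\
&\geq\left(1-\frac9n\right)Y_0(r_1)-\frac9n\,w_0(r_1).
\end{align*}
Since $w_0\leq C\sqrt m\,Y_0$ by \eqref{model}, the claim follows.

\textbf{Step 4}. We apply Proposition \ref{prp:mon} on $[t',t]$ and let $t'\to r_1^+$. Since $2c_0(t)^2\leq m^2/(2n^2)$, inequality \eqref{claim} yields
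\[
Y(t)\geq\left(\frac12-\frac C{\sqrt m}\right)Y_0(t).
\]
By \eqref{PhiY} we have $\Phi(t)\geq Y(t)-w_0(t)/n\geq Y(t)-2Y_0(t)/n$. Moreover, $Y_0$ is increasing. Using \eqref{gY}, we obtain
\[
m\omega_m(1-t)\geq g(t)\geq\Phi(t)\geq\left(\frac12-\frac C{\sqrt m}\right)g(R_m^\ast)=\left(\frac12-\frac C{\sqrt m}\right)m\omega_m(R_m^\ast)^n(1-R_m^\ast).
\]
By \eqref{asym}, $(R_m^\ast)^n\geq1-C/m$. Letting $t\to R_m$ completes the proof.
\end{proof}

\end{document}
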